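\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\OO}{{\cal O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\title{Nets of quadrics, Pfaffian equations and the secant varieties of $\PP^2\times\PP^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Ottaviani proved that, for even $n$, the last proper secant variety of the Segre-Veronese variety $X_n=(\PP^2\times\PP^{n-1},\OO(1,2))$ is a Pfaffian hypersurface. We show that the Pfaffians of his matrix, together with the flattening minors, generate the ideal of $\sigma_k(X_n)$ exactly when $k\le 6$ or $2k\ge 3n-3$. They characterize the concise tensors of minimal border rank exactly when $n\le 15$. We also find all $(n,k)$ for which the general point of $\sigma_k(X_n)$ has a unique decomposition. There is an infinite family of nondefective exceptions, with $n\ge7$ odd and $2k=3n-3$. In this family the number of decompositions is $5$, $145$, $28601$ for $n=7,9,11$, and it grows faster than any exponential.
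\end{abstract}

\section{Introduction}

A net of quadrics is a triple $\phi=(\phi_1,\phi_2,\phi_3)$ of symmetric $n\times n$ matrices. Counting constants suggests that three general quadrics in four variables are combinations of the same five squares. Frahm \cite{Fr} saw that this is false, since the discriminant of such a net is a L\"uroth quartic. In 1877 Toeplitz \cite{T} wrote down the obstruction.

In modern terms, the nets built from $k$ squares are dense in the secant variety $\sigma_k(X_n)$, where $X_n$ is $\PP^2\times\PP^{n-1}$ embedded by $\OO(1,2)$. On $\sigma_k(X_n)$ the matrices
$$F_\phi=\begin{bmatrix}\phi_1&\phi_2&\phi_3\end{bmatrix},\qquad
S_\phi=\begin{bmatrix}0&\phi_3&-\phi_2\\-\phi_3&0&\phi_1\\ \phi_2&-\phi_1&0\end{bmatrix}$$
satisfy
\begin{equation}\label{eqs}
\rk F_\phi\le k,\qquad \rk S_\phi\le 2k.
\end{equation}
Following Strassen \cite{S}, Ottaviani showed that for $n$ even and $2k=3n-2$ the variety $\sigma_k(X_n)$ is the hypersurface $\mathrm{Pf}(S_\phi)=0$ (\cite{O}, Theorem 4.1 and the remark after it). Its general point then has infinitely many decompositions if $n\ge4$. We ask, for every $n$ and $k$, whether these equations suffice and how many decompositions there are.

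\medskip
All the dimensions of the varieties $\sigma_k(X_n)$ were found by Abo and Brambilla \cite[Cor.~1.4]{AB}. Cartwright, Erman and Oeding \cite{CEO} proved that the minors and Pfaffians expressing (\ref{eqs}) generate the ideal for $k\le5$ and all $n$. They observed that this statement fails for $k\ge7$, and left $k=6$ open.

We prove that {\it these minors and Pfaffians generate the ideal of $\sigma_k(X_n)$ if and only if $k\le6$ or $2k\ge3n-3$} (Thm.~\ref{ideal}). The Pfaffians reach much further on {\it concise} nets, those with $\rk F_\phi=n$. We show that {\it every concise net with $\rk S_\phi\le2n$ lies in $\sigma_n(X_n)$ if $n\le15$, and this is false for every $n\ge16$} (Thm.~\ref{fifteen}). With one more matrix, this gives set-theoretic equations of $\sigma_k(X_n)$ for all $k\le9$ and all $n$ (Thm.~\ref{nine}).

The difficulty lies in the nets all of whose quadrics are singular, since these do not reduce to pairs of matrices and their commutator. In Sections 4 and 5 we count such nets through their destabilizing Kronecker submodules. The model is the count of Harder-Narasimhan strata of sheaves on $\PP^2$ in \cite{DL}.

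\medskip
We turn to decompositions. The dimensions in \cite{AB} and a general theorem of Massarenti and Mella \cite{MM} give uniqueness for the general point of $\sigma_k(X_n)$ when $2k\le3n-5$. We prove that {\it uniqueness holds if and only if $k\le n$, or $2k\le3n-4$, or $(n,k)=(5,6)$} (Thm.~\ref{ident}).

So Ottaviani's even family has an odd companion. For odd $n\ge7$ and $2k=3n-3$, the variety $\sigma_k(X_n)$ has the expected codimension three, but its general point has several decompositions. We count them for $n\le11$ and bound their number on both sides for all $n$ (Thms.~\ref{count} and \ref{growth}). For comparison, forms of degree at least three have only three nondefective exceptions of subgeneric rank \cite{COV}. A sporadic exception among tensors with three slices is studied in \cite{CMO}.

We do not obtain the exact count for $n\ge13$, nor equations for $10\le k\le(3n-4)/2$.

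\section{Notations and generalities on nets of quadrics}

We work over $\C$ and identify projective varieties with their affine cones. Let $U$ have dimension $3$, with a fixed volume form $\det$, and let $V$ have dimension $n$. A {\it net} is an element of $A_n=U\otimes S^2V$, that is, a symmetric bilinear map $V^\vee\times V^\vee\to U$. The points of $X_n$ are the nets $u\otimes v^2$. A {\it decomposition} of $\phi\in\sigma_k(X_n)$ is an unordered expression of $\phi$ as a sum of $k$ of them. The discriminant is the ternary form $\Delta(\phi)=\det(\sum x_i\phi_i)$.

The matrix $S_\phi$ represents the skew form
$$S_\phi(u\otimes\alpha,u'\otimes\alpha')=\det(u,u',\phi(\alpha,\alpha'))$$
on $U\otimes V^\vee=\Hom(V,U)$. For $\phi=u\otimes v^2$ this is $S_\phi(\beta,\beta')=\det(\beta(v),\beta'(v),u)$, which has rank two. We write $K(\phi)$ for the radical of $S_\phi$, and call $\dim K(\phi)$ the {\it corank} of $\phi$.

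For $c\ge0$ with $c\equiv n\pmod 2$, let $\Sigma_{n,c}\subset A_n$ be the scheme of nets of corank at least $c$, defined by the Pfaffians of order $3n-c+2$. We use two standard facts.

(P1) Each component of $\Sigma_{n,c}$ has codimension at most $\binom c2$. If equality holds for all of them, then $\Sigma_{n,c}$ is Gorenstein, hence Cohen-Macaulay \cite{JP,KL}.

(P2) Near a net $\phi$ of corank $c$, the Schur complement gives a morphism $T$ to $\wedge^2K(\phi)^\vee$ such that $S_\psi$ and $T(\psi)$ have the same corank. Locally $\Sigma_{n,c}=T^{-1}(0)$, and the differential of $T$ at $\phi$ is $\psi\mapsto S_\psi|_{K(\phi)}$.

\begin{prop}[Brennan-Pinto-Vasconcelos]\label{bpv}
For $c\le n$, the open set $\Sigma_{n,c}\cap\{\Delta\ne0\}$ is irreducible of codimension $\binom c2$.
\end{prop}
\begin{proof}
The pairs of symmetric matrices whose commutator has rank $n-c$ form an irreducible variety of codimension $\binom c2$ (\cite[Cor.~3.6]{BPV}, \cite[Cor.~2.6]{Bas}, as stated in \cite[Prop.~7.6]{O}). If $\phi_3=I$, then $\rk S_\phi=2n+\rk[\phi_1,\phi_2]$. Moving by the connected group $SL(U)\times GL(V)$, we get the assertion for the nets of corank exactly $c$. By (P1), the loci of higher corank are too small to be components.
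\end{proof}

\begin{lemma}\label{four}
For $n\ge2$, the nets with $\Delta=0$ have codimension at least $4$.
\end{lemma}
\begin{proof}
For general $\phi$ the polynomial $\det(tI+\sum x_i\phi_i)$ is irreducible, since it defines a smooth plane curve at $t=0$. So it does not vanish when $t$ is replaced by a linear form in $x$. Hence the $4$-dimensional space $U\otimes I+\C\phi$ meets the cone $\{\Delta=0\}$ only at the origin.
\end{proof}

Whenever $k$ is given we set
$$c=3n-2k,\qquad s=k-n.$$
The expected codimension of $\sigma_k(X_n)$ is then
\begin{equation}\label{expected}
\dim A_n-k(n+2)=\binom c2+s(c-3).
\end{equation}

\section{Tangent spaces and contact loci}

Let $Z$ be a set of $k$ points $u_i\otimes v_i^2$, and put
$$K(Z)=\{\beta\colon V\to U\mid \beta(v_i)\in\C u_i\text{ for all }i\}.$$
We have $\dim K(Z)\ge c$. If equality holds, then $\Hom(V,U)\to\bigoplus U/\C u_i$ is onto. In this case a combination $\phi$ of the points with $j$ nonzero coefficients has $\rk S_\phi=2j$, and $K(\phi)=K(Z)$ when $j=k$.

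Let $N(Z)\subset A_n^\vee$ be the annihilator of the tangent spaces to $X_n$ along $Z$. It consists of the forms $\xi(u;v,v')$, symmetric in $v,v'$, such that
$$\xi(\,\cdot\,;v_i,v_i)=0,\qquad \xi(u_i;v_i,\,\cdot\,)=0\qquad\text{for all }i.$$
By Terracini's lemma, $\dim N(Z)$ is the codimension of $\sigma_k(X_n)$ when $Z$ is general. There is a map $\wedge^2K(Z)\to N(Z)$ sending $\beta\wedge\beta'$ to $\det(\beta(v),\beta'(v),u)$. The {\it contact locus} of $Z$ is the set of points of $\PP^2\times\PP^{n-1}$ at which all $\xi\in N(Z)$ are singular.

Part (c) below is known \cite{O,AB}, and an induction in steps of two is also used in \cite{AB}. We need the additional information that an explicit form of this induction provides.

\begin{prop}\label{tangent}
Let $0\le c\le n$ and let $Z$ be general.

(a) $\dim K(Z)=c$. Evaluation $K(Z)\to U$ at a general $z\in V$ has maximal rank, and for $c\ge4$ its kernel contains a surjective map $V\to U$.

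(b) The map $\wedge^2K(Z)\to N(Z)$ is injective.

(c) $\dim N(Z)=\binom c2+s\max(c-3,0)$.

(d) If $c\ge4$, the points of $Z$ are isolated in the contact locus.
\end{prop}
\begin{proof}
The tangent space to the contact locus at the first point is given by
\begin{equation}\label{hess}
\xi(\,\cdot\,;v_1,\dot v)=0,\qquad \xi(\dot u;v_1,\,\cdot\,)+\xi(u_1;\dot v,\,\cdot\,)=0\qquad(\xi\in N(Z)).
\end{equation}
In place of (d) we prove that these equations force $\dot u\in\C u_1$ and $\dot v\in\C v_1$. By symmetry this suffices. The number in (c) is a lower bound for $\dim N(Z)$, by (b) and (\ref{expected}). So, by semicontinuity, it is enough to find one configuration with all four properties. We fix $c$ and use induction on $s$.

Let $s=0$, so that $n=k=c$ and the $v_i$ are a basis. The elements of $K(Z)$ are given by $\beta(v_i)=t_iu_i$, and (a) follows. The elements of $N(Z)$ are given by
$$\xi(\,\cdot\,;v_i,v_i)=0,\qquad \xi(\,\cdot\,;v_i,v_j)=t_{ij}\det(u_i,u_j,\,\cdot\,)\quad(i<j),$$
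with arbitrary $t_{ij}$. This gives (b) and (c). The first equation in (\ref{hess}) gives $\dot v\in\C v_1$. The second then gives $\det(u_1,u_j,\dot u)=0$ for all $j$, so $\dot u\in\C u_1$ when $c\ge4$.

For the inductive step, take a basis $e_1,e_2,e_3$ of $U$ with coordinates $u^1,u^2,u^3$, and read these indices modulo $3$. Choose a general $z\in V$ and put
$$V'=V\oplus\langle w_1,w_2\rangle,\qquad w_3=z-w_1-w_2,\qquad Z'=Z\cup\{e_j\otimes w_j^2\}_{j=1,2,3}.$$
Each $\beta\in K(Z)$ extends uniquely to $K(Z')$, by $\beta(w_j)=t_je_j$ where $\sum t_je_j=\beta(z)$. Hence (a) and (b) hold for $Z'$.

We compute the kernel of the restriction $N(Z')\to N(Z)$. Let $\xi$ vanish on $V\times V$. Put $\xi_j=\xi(e_j;\,\cdot\,,\,\cdot\,)$ and $\beta_j=\xi_j(w_{j+1},\,\cdot\,)|_V$. The three new points require that $w_j$ lie in the kernel of $\xi_j$, and that $w_{j+1}$ and $w_{j+2}$ be isotropic for $\xi_j$. Such a $\xi_j$ is determined by $\beta_j$, and the only constraint is $\beta_j(z)=0$. For $v\in V$ we then have
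\begin{equation}\label{cremona}
\xi(u;w_j,v)=u^{j-1}\beta_{j-1}(v)-u^{j+1}\beta_{j+1}(v).
\end{equation}
Write $\beta=(\beta_1,\beta_2,\beta_3)$. The old points require that $\beta(v_i)$ be proportional to $\tilde u_i=(1/u_i^1,1/u_i^2,1/u_i^3)$. So the kernel is
$$\{\beta\in K(\tilde Z)\mid\beta(z)=0\},\qquad \tilde Z=\{\tilde u_i\otimes v_i^2\}.$$
Since $\tilde Z$ is again general, this space has dimension $\max(c-3,0)$ by (a). Together with the lower bound, this proves (c) for $Z'$, and it shows that $N(Z')\to N(Z)$ is onto.

Finally let $c\ge4$, and let $(\dot u,\dot v)$ satisfy (\ref{hess}) for $Z'$, with $\dot v\equiv\lambda_1w_1+\lambda_2w_2$ modulo $V$. Choose $\xi$ in the kernel above with $\beta_1,\beta_2,\beta_3$ independent. By (\ref{cremona}), the second equation restricted to $V$ gives $\lambda_1=\lambda_2=0$. So $\dot v\in V$, and we conclude by the surjectivity of $N(Z')\to N(Z)$.
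\end{proof}

The next proof is the contact locus argument of \cite{CO}.

\begin{coro}\label{unique}
If $k\le n$ or $c\ge4$, the general point of $\sigma_k(X_n)$ has a unique decomposition.
\end{coro}
\begin{proof}
For $k\le n$ this is the classical diagonalization of a pencil of quadrics. So let $k>n$ and $c\ge4$. The sum map $X_n^k\to\sigma_k(X_n)$ is generically finite. Over a dense open set it is an \'etale covering whose fibers consist of configurations as in Prop.~\ref{tangent}.

Let $\sum x_i=\sum x_i'$ be a point of this open set. For $\lambda$ near $(1,\dots,1)$ we can write $\sum\lambda_ix_i=\sum x_i'(\lambda)$ with $x_i'(\lambda)$ near $x_i'$. The tangent space to $\sigma_k(X_n)$ at $\sum\lambda_ix_i$ does not depend on $\lambda$. So $x_i'(\lambda)$ lies in the contact locus of $\{x_j'\}$, and by (d) it is proportional to $x_i'$. Hence each $x_i$ is a linear combination of the $x_j'$. As $\rk S_{x_i}=2$, only one coefficient is nonzero. The points are linearly independent, so the two decompositions agree.
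\end{proof}

\section{Generalities on Kronecker modules}

A {\it module} $R$ is a pair of vector spaces $R^0,R^1$ with three linear maps $R_i\colon R^0\to R^1$. Equivalently, it is an element of $U\otimes\Hom(R^0,R^1)$. It defines a contraction
$$S_R\colon U\otimes R^0\to\wedge^2U\otimes R^1.$$
The kernel $K(R)$ consists of the triples $(\alpha_i)$ with $R_i\alpha_j=R_j\alpha_i$. The cokernel is dual to $K(R^t)$, where $R^t$ is the transposed module. We attach to $R$ the numbers
$$p=\dim R^0,\quad q=\dim R^1,\quad m=p+q,\quad d=p-q,\quad b=\rk S_R,\quad g=m-b,$$
and the slope $\mu(R)=d/m$. The module is stable (semistable) if its nonzero proper submodules have smaller (not larger) slope.

We recall from \cite{Ki,Re} that the semistable modules of a given slope form an abelian category, whose simple objects are the stable ones. There is no nonzero morphism from a semistable module to a semistable module of smaller slope. Refining its Harder-Narasimhan filtration, every module is an iterated extension of {\it stable factors}. Since $S_R$ is then block triangular, $g(R)$ is at most the sum of the numbers $g$ of the factors. A stable module with $p=q=1$ is called a {\it point}, and it has $g=0$.

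A net is a module $V^\vee\to V$ of slope zero which equals its transpose. It is concise if and only if it has no submodule of slope $1$.

\begin{lemma}\label{onto}
Let $R$ be stable with $\mu(R)\ge0$, and not a point. Let $R'$ have no submodule of slope greater than $\mu(R)$. Then $B\mapsto S_B$ induces a surjection
$$U\otimes\Hom(R'^0,R^1)\longrightarrow\Hom(K(R'),\coker S_R).$$
\end{lemma}
\begin{proof}
The kernel of the transposed map consists of the elements of $K(R')\otimes K(R^t)$ which are symmetric in the two factors $U$. Such an element is a family of maps $\xi_{ij}=\xi_{ji}\colon R^1\to R'^0$ for which $R'_l\xi_{ij}$ and $\xi_{ij}R_l$ are symmetric in $i,j,l$. Then $R'_h\xi_{ij}R_l$ is symmetric in all four indices. So each pair
$$f_{ijl}=(\xi_{ij}R_l,\;R'_l\xi_{ij})$$
is a morphism $R\to R'$.

By the hypothesis on $R'$, the images of all morphisms $R\to R'$ span a direct sum of copies of $R$. Stability gives $R^1=\sum R_l(R^0)$, so the $\xi_{ij}$ take values in this sum. We may therefore assume $R'=R$, and then the $f_{ijl}$ are scalars.

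If they are not all zero, we can change the basis of $U$ so that $f_{111}\neq0$. Then $\xi_{11}$ is invertible, and the equations $\xi_{11}R_l=f_{11l}\,\mathrm{id}$ show that $R$ is a direct sum of points. This is excluded. So $\xi_{ij}R_l=0$ for all indices, and hence $\xi=0$.
\end{proof}

\begin{coro}\label{bog}
Among the modules with given $p\ge q$, the stable ones which are not points and have a given $b$ have codimension $(3p-b)(3q-b)$. If such a module has $g\ge1$, then $m\le d^2$.
\end{coro}
\begin{proof}
For $R'=R$, the lemma says that $R\mapsto S_R$ is transversal to the matrices of rank $b$. This gives the codimension. The locus contains the orbit of $R$, so
$$3pq-(3p-b)(3q-b)\ge p^2+q^2-1.$$
This is equivalent to $g^2+gm\le d^2+1$.
\end{proof}

\begin{lemma}\label{lower}
(i) A semistable net has $\rk S_\phi\ge2n$. If equality holds, then $\Delta(\phi)\ne0$.

(ii) If $n\le12$ and all submodules of the net $\phi$ have slope less than $1/3$, then $\rk S_\phi\ge2n$.
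\end{lemma}
\begin{proof}
(i) Let $R$ be stable with $p=q\ge2$. On $\PP(U)$ consider the complex
$$R^0\otimes\OO(-1)\longrightarrow \mathrm{Im}\,S_R\otimes\OO\longrightarrow R^1\otimes\OO(1),$$
whose maps at $u$ are $\alpha\mapsto S_R(u\otimes\alpha)$ and the wedge product with $u$. A nonzero vector killed by the first map would generate a submodule of dimensions $(1,0)$ or $(1,1)$, against stability. So the first map is injective at every point. The same argument for $R^t$ shows that the second is surjective.

Hence $b\ge2p$. Equality would make the complex exact, which is impossible because $c_2(\OO(-1)^p\oplus\OO(1)^p)\ne0$. Thus $g(R)<0$. It follows that a semistable net has $g\le0$, with equality only if all its stable factors are points. In that case $\Delta(\phi)$ is a product of nonzero linear forms.

(ii) The stable factors of negative slope are the transposes of those of positive slope. So the latter have $m\le n\le12$, and they have $3d<m$ by hypothesis. If one of them had $g\ge1$, we would get $3d<m\le d^2$, hence $d\ge4$ and $m\ge13$. So all the factors have $g\le0$.
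\end{proof}

\section{The nets of minimal border rank}

Let $R$ be a submodule of a net $\phi$ such that the composite $R\to\phi=\phi^t\to R^t$ is zero. Then we have a flag $R^0\subset(R^1)^\perp\subset V^\vee$. In a splitting $V^\vee=R^0\oplus V'^\vee\oplus(R^1)^\vee$ of this flag,
\begin{equation}\label{block}
\phi=\begin{bmatrix}0&0&R^t\\0&\phi'&B^t\\R&B&C\end{bmatrix},
\end{equation}
where $\phi'$ is a net in $n'=n-m$ variables and is a submodule of $\phi/R$. The flags depend on $pq+mn'$ parameters. The number of conditions given by the zero blocks, less this number of parameters, is
\begin{equation}\label{h}
h=3\binom{p+1}2+3pn'-pq-mn'.
\end{equation}

\begin{prop}\label{semistable}
The semistable nets of corank $c$ have codimension at least $\binom c2$ in $A_n$.
\end{prop}
\begin{proof}
Let $\phi$ be semistable and let $R\subset\phi$ be stable of slope zero. If $R\to R^t$ is an isomorphism, then $R$ is an orthogonal summand of $\phi$. Otherwise this map is zero, and a one-parameter subgroup of $GL(V)$ sends $B$ and $C$ in (\ref{block}) to zero. Repeating this, we find in the closure of the orbit of $\phi$ an orthogonal sum $\phi_0=\chi\oplus\chi'$ with the following properties. As a module, $\chi\in A_a$ is a sum of $a$ points, and $\chi'$ is a sum of stable modules of slope zero which are not points.

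It suffices to prove the bound near $\phi_0$. Let $T$ be the map of (P2) at $\phi_0$, formed compatibly with the direct sum. We show that the codimension of $T^{-1}(0)$ equals the dimension of the target. Then $T$ is flat near $\phi_0$, and the bound follows.

Write $T=(T_1,T_2)$, where $T_1$ has values in $\wedge^2K(\chi)^\vee$ and $T_2$ has values in
$$\big(K(\chi)^\vee\otimes K(\chi')^\vee\big)\oplus\wedge^2K(\chi')^\vee.$$
Apply Lemma~\ref{onto} to pairs of summands, and note that $B\mapsto S_B$ takes symmetric tensors to skew forms and skew tensors to symmetric forms. We find a subspace $L\subset A_n$, made of nets with zero $A_a$-block, on which $dT_2$ is bijective.

On the affine space $\phi_0+A_a+L$, the equation $T_2=0$ defines a smooth germ of dimension $\dim A_a$. This germ contains $\phi_0+A_a$, so the two coincide. On it $T_1=0$ defines $\Sigma_{a,a}$, which has codimension $\binom a2$ at $\chi$ by Prop.~\ref{bpv}. So $T^{-1}(0)$ has the required codimension in this affine space, and therefore in $A_n$.
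\end{proof}

We call a net {\it unstable} if it is not semistable.

\begin{prop}\label{unstable}
Let $c\le n\le15$. The concise unstable nets of corank $c$ have codimension greater than $\binom c2$ in $A_n$. For $n\le6$ the same holds without conciseness.
\end{prop}
\begin{proof}
We use induction on $n$. Let $\phi$ be such a net, and let $R$ be a stable submodule of maximal slope. Since $\mu(R)>0$, the map $R\to R^t$ is zero and $\phi$ has the form (\ref{block}). The net $\phi'$ has no submodule of slope greater than $\mu(R)$, so it is concise if $\phi$ is. Let $c'$ be its corank, and put
$$r=n-c=\rk S_\phi-2n\ge0,\qquad r'=n'-c',\qquad y=\dim K(R)=2p-q+g.$$
There are finitely many possible $(p,q,b,c')$, and we fix one.

{\it Step 1: $r'\ge0$ and $r\ge-2g$.} The block form gives
$$\rk S_{\phi'}+2b\le\rk S_\phi\le\rk S_{\phi'}+6q,$$
that is, $r+2(p-2q)\le r'\le r+2g$. If $p\ge2q$ we get $r'\ge0$. If $p<2q$, then $\mu(R)<1/3$ and $m\ge5$, so $n'\le10$ and Lemma~\ref{lower}(ii) gives $r'\ge0$. In both cases $r\ge-2g$.

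By induction and Prop.~\ref{semistable}, the nets $\phi'$ which occur have codimension at least $\binom{c'}2$ in $A_{n'}$.

{\it Step 2: the conditions on $B$ and $C$.} Fix $R$ and $\phi'$. The space $K(R)$ lies in the radical of $S_\phi$. Remove it, split off the hyperbolic part of rank $2b$ given by $S_R$, and then split off the nondegenerate part of $S_{\phi'}$. There remains a skew form
$$M=\begin{bmatrix}0&-M_1^t\\M_1&M_2\end{bmatrix}\quad\text{on }K(\phi')\oplus K(R^t),$$
whose corank is $c-y$. Here $M_1$ is induced by $S_B$, and $M_2$ is $S_C|_{K(R^t)}$ plus a term independent of $C$.

By Lemma~\ref{onto}, with $R'=\phi'$ and with $R'=R^t$, the linear maps $B\mapsto M_1$ and $C\mapsto S_C|_{K(R^t)}\in\wedge^2K(R^t)^\vee$ are surjective. So $(B,C)\mapsto M$ is a submersion onto the forms with zero upper left block. These have codimension $\binom{c'}2$ among all skew forms, while the forms of corank $c-y$ have codimension $\binom{c-y}2$. Hence $(B,C)$ satisfies at least $\binom{c-y}2-\binom{c'}2$ conditions.

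{\it Step 3: the total.} Add the contributions of (\ref{h}), Cor.~\ref{bog} and the two steps above. Our nets have codimension at least
$$h+y(2q-p+g)+\binom{c-y}2=\binom c2-\epsilon,$$
where, after substituting $c=n-r$ and $n'=n-m$,
\begin{equation}\label{eps}
\epsilon=g\Big(n-3p-\frac{3g+1}2\Big)+\frac{d(d-3)}2-m-ry.
\end{equation}
It remains to show that $\epsilon<0$. If $\phi$ is not concise, then $(p,q,g)=(1,0,1)$ and $\epsilon=n-7-3r$, which is negative for $n\le6$. From now on $\phi$ is concise, so that $p\le3q$.

Suppose $g\le0$. From $b\le3q$ we get $g\ge p-2q>-q$. In particular $p\le2q$, so $m\ge3d$ and $1\le d\le5$. Using $r\ge-2g$,
$$\epsilon\le g\Big(n+p-2q+\frac{g-1}2\Big)+\frac{d(d-9)}2 .$$
The bracket is positive because $n\ge2q+1$. So $\epsilon<0$.

Suppose $g\ge1$ and $q\ge2$. By Cor.~\ref{bog} we have $d^2\ge m\ge d+4$, so $d\ge3$ and $p\ge5$. Hence the first term of (\ref{eps}) is negative. From $p\le3q$ we get $2d\le m\le15$. So $d\le7$ and $d(d-3)/2\le2d\le m$. Again $\epsilon<0$.

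Suppose $g\ge1$ and $q=1$. Then $d^2\ge m$ forces $p=3$, and so $b=3$, $g=1$, $y=6$. We find $\epsilon=n-16-6r<0$.
\end{proof}

\begin{thm}\label{fifteen}
(i) For $n\le15$, a concise net lies in $\sigma_n(X_n)$ if and only if $\rk S_\phi\le2n$. For $n\le6$ this holds for all nets.

(ii) For every $n\ge16$ there are concise nets with $\rk S_\phi=2n$ which do not lie in $\sigma_n(X_n)$.
\end{thm}
\begin{proof}
By Props.~\ref{bpv} and \ref{tangent}, $\sigma_n(X_n)$ is the closure of $\Sigma_{n,n}\cap\{\Delta\ne0\}$, and it has codimension $\binom n2$.

(i) Let $\Gamma$ be a component of $\Sigma_{n,n}$. If $n>6$, assume that it contains a concise net. We claim that its general member has corank exactly $n$. Otherwise the irreducible set $\Gamma+X_n$ would lie in $\Sigma_{n,n}$, hence in $\Gamma$. This would give $\Gamma=A_n$, whose general member has corank at most one.

By (P1) and Prop.~\ref{unstable}, the general member of $\Gamma$ is semistable. By Lemma~\ref{lower}(i) it has $\Delta\ne0$. So $\Gamma=\sigma_n(X_n)$.

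(ii) In (\ref{block}) take $R$ stable with $(p,q)=(3,1)$, take $\phi'$ of corank $n-6$ with $\Delta(\phi')\ne0$, and let $B,C$ be arbitrary. These nets are concise and have $\Delta=0$. As $\dim K(R)=6$ and $K(R^t)=0$, their corank is $n$.

Since $\Delta(\phi')\neq0$, the net $\phi'$ is semistable. So $R,\phi',R^t$ are the Harder-Narasimhan factors of $\phi$, and the flag is determined by $\phi$. When the flag varies, we therefore get a family of codimension
$$h+\binom{n-6}2=5n-5+\binom{n-6}2=\binom n2-(n-16).$$
This family is too large to lie in $\sigma_n(X_n)\cap\{\Delta=0\}$.
\end{proof}

\section{The equations of the secant varieties}

\begin{thm}\label{ideal}
For $n,k\ge1$ the following are equivalent.

(i) The $(k+1)$-minors of $F_\phi$ and the $(2k+2)$-Pfaffians of $S_\phi$ generate the ideal of $\sigma_k(X_n)$.

(ii) They define $\sigma_k(X_n)$ as a set.

(iii) $k\le6$ or $2k\ge3n-3$.
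\end{thm}
\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails, so $k\ge7$ and $c\ge4$. If $n<k$ there are no minors. By (\ref{expected}) the codimension of $\sigma_k(X_n)$ exceeds $\binom c2$, so (ii) fails by (P1). This applies in particular to $n=k-1$. The failure passes to all larger $n$, since $\sigma_k(X_n)\cap A_{k-1}=\sigma_k(X_{k-1})$, as one sees by projecting.

Now assume (iii). If $c\le1$, there are no equations, and $\sigma_k(X_n)=A_n$ by Prop.~\ref{tangent}(c). So let $c\ge2$.

Suppose first that $n\le k$. Then either $c\in\{2,3\}$ or $n=k\le6$. In the first case no component of $\Sigma_{n,c}$ lies in $\{\Delta=0\}$, by (P1) and Lemma~\ref{four}. So $\Sigma_{n,c}=\sigma_k(X_n)$ as sets, by Props.~\ref{bpv} and \ref{tangent}(c). In the second case this equality is Thm.~\ref{fifteen}(i).

In both cases $\Sigma_{n,c}$ is irreducible of codimension $\binom c2$, hence Cohen-Macaulay. It is generically smooth by (P2) and Prop.~\ref{tangent}(a),(b). So it is reduced, which proves (i).

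For $n>k$ we argue by inheritance, as in \cite{CEO}. Both ideals are $GL(V)$-stable, so it suffices to treat a highest weight vector $f$ vanishing on $\sigma_k(X_n)$. If its diagram has at most $k$ rows, then $f$ involves only the coordinates of $A_k\subset A_n$. It lies in the Pfaffian ideal by the case $n=k$.

If the diagram has more rows, then $f$ is a combination of monomials in the entries of $\phi$, each alternated over $k+1$ of its $V$-indices. Such an alternation is zero if two of these indices belong to the same entry. Otherwise it is a multiple of a $(k+1)$-minor of $F_\phi$.
\end{proof}

{\bf Remark} For odd $n\ge3$ and $2k=3n-3$, it follows that $\sigma_k(X_n)$ is arithmetically Gorenstein of codimension three. Its ideal is resolved by the Buchsbaum-Eisenbud complex \cite{BE} of $S_\phi$, so its degree is $n(9n^2-1)/8$.

\medskip
To use Thm.~\ref{fifteen} when $k>n$, we enlarge the net. Let $\phi$ be concise with $\rk S_\phi=2k\ge2n$. A {\it flat extension} of $\phi$ is a concise net $\Phi$ on a $k$-dimensional space $W\supset V^\vee$, which restricts to $\phi$ and has $\rk S_\Phi=2k$. Related notions are the commuting extensions of \cite{Ko} and the unrestrictions of \cite{JJ}. We describe flat extensions by isotropic subspaces, in the manner of the varieties of sums of powers of Mukai and of Ranestad and Schreyer \cite{RS}.

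Let $Q=(U\otimes V^\vee)/K(\phi)$, a symplectic space of dimension $2k$. On $\Hom(U,Q)$ we have an alternating form with values in $S^2U^\vee$, namely
$$\omega(w,w')(u)=S_\phi(w(u),w'(u)).$$
By conciseness, $\alpha\mapsto(u\mapsto u\otimes\alpha)$ embeds $V^\vee$ as an isotropic subspace. Put $H=(V^\vee)^\perp/V^\vee$. The form $\omega$ gives a section of $S^2U^\vee\otimes\wedge^2{\cal S}^\vee$ on the Grassmannian $Gr(s,H)$, where $\cal S$ is the tautological subbundle. We denote its zero scheme by $G(\phi)$.

\begin{lemma}\label{flat}
The points of $G(\phi)$ correspond bijectively to the flat extensions of $\phi$, up to isomorphisms which are the identity on $V^\vee$. A flat extension has no nontrivial automorphism of this kind.
\end{lemma}
\begin{proof}
A point of $G(\phi)$ is an isotropic subspace $W\subset\Hom(U,Q)$ of dimension $k$ containing $V^\vee$. For $w,w'\in W$, the expression $S_\phi(w(u),w'(u'))$ is alternating in $u,u'$, hence symmetric in $w,w'$. So it equals $\det(u,u',\Phi(w,w'))$ for a net $\Phi$ extending $\phi$. The form $S_\Phi$ is pulled back by the surjection $U\otimes W\to Q$, so it has rank $2k$. If $\Phi(w,V^\vee)=0$, then $w(U)$ is orthogonal to $Q$ and $w=0$. So $\Phi$ is concise.

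Conversely, for a flat extension the equality of ranks identifies $Q$ with $(U\otimes W)/K(\Phi)$. This gives a canonical isotropic embedding $W\to\Hom(U,Q)$, and both assertions follow.
\end{proof}

Consider the composite
$$Y_\phi\colon\End(U)\otimes V^\vee\longrightarrow\Hom(U,Q)\longrightarrow S^2U^\vee\otimes V,$$
where the first map is the natural surjection and the second is $w\mapsto\omega(w,\,\cdot\,)|_{V^\vee}$. Explicitly, $Y_\phi(e\otimes\alpha)$ sends $\alpha'$ to the quadric $x\mapsto\det(ex,x,\phi(\alpha,\alpha'))$. This formula makes sense for every net and is linear in $\phi$.

For $\phi=u\otimes v^2$ the image is $I_u\otimes v$, where $I_u$ is the space of quadrics vanishing at $u$. Hence $\rk Y_\phi\le5k$ on $\sigma_k(X_n)$. This is the bound used in \cite[\S8]{O} to produce sections of symplectic bundles. By construction,
\begin{equation}\label{dimH}
\dim H=6k-n-\rk Y_\phi.
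\end{equation}

\begin{thm}\label{nine}
The conditions $\rk F_\phi\le k$, $\rk S_\phi\le2k$, $\rk Y_\phi\le5k$ define $\sigma_k(X_n)$ as a set for all $n$ if and only if $k\le9$.
\end{thm}
\begin{proof}
Let $k\le9$ and let $\phi$ satisfy the conditions. Shrinking $V$, we may assume that $\phi$ is concise, so $n\le k$. By Thm.~\ref{ideal} we may assume $3n\ge2k+4$, which forces $n\ge k-1$.

If $\rk S_\phi\le2n$, we apply Thm.~\ref{fifteen}. Otherwise $s=1$ and $\rk S_\phi=2k$. Then $G(\phi)=\PP(H)$, which is nonempty by (\ref{dimH}). So $\phi$ has a flat extension. This lies in $\sigma_k(X_k)$ by Thm.~\ref{fifteen}, and hence $\phi\in\sigma_k(X_n)$.

For $k\ge10$ there is an integer $n$ with $(2k+4)/3\le n\le5k/6$. For this $n$ the conditions on $F_\phi$ and $Y_\phi$ are empty, and the Pfaffians do not suffice by Thm.~\ref{ideal}.
\end{proof}

\section{The number of decompositions in codimension three}

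In this section, up to Thm.~\ref{ident}, $n\ge3$ is odd and $c=3$. So $n=2s+3$ and $k=3s+3$. By Prop.~\ref{tangent}, the tangent spaces at $k$ general points are independent. A general $\phi\in\sigma_k(X_n)$ therefore has a finite number $\nu(n)$ of decompositions, and each of them is a general configuration.

\begin{thm}\label{count}
For $s\ge1$, let $s!\,D_s$ be the coefficient of $(x_1\cdots x_s)^{4s-4}$ in
$$\prod_{i<j}(x_i+x_j)^6\prod_{i\ne j}(x_i-x_j).$$
Then $\nu(2s+3)\le D_s$, with equality for $s\le4$. In particular
$$\nu(5)=1,\qquad\nu(7)=5,\qquad\nu(9)=145,\qquad\nu(11)=28601.$$
\end{thm}
\begin{proof}
Let $\phi=\sum u_i\otimes v_i^2$ be general. We first show that $Y_\phi$ is onto. As $Q=\bigoplus U/\C u_i$, its image is $\sum I_{u_i}\otimes v_i$. The annihilator of the image consists of the maps $\gamma\colon V\to S^2U$ with $\gamma(v_i)\in\C u_i^2$.

For $n=5$, the six $u_i^2$ are independent and the $v_i$ satisfy a relation with nonzero coefficients, so $\gamma=0$. This vanishing passes from $Z$ to $Z'$ in the proof of Prop.~\ref{tangent}, because $\sum\gamma(w_j)=\gamma(z)=0$ and the $e_j^2$ are independent. So $Y_\phi$ is onto, and (\ref{dimH}) gives $\dim H=4s-3$.

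Thus $G(\phi)$ is the zero scheme of a section of the globally generated bundle $(\wedge^2{\cal S}^\vee)^{\oplus6}$, whose rank $3s(s-1)$ is the dimension of $Gr(s,4s-3)$. The usual integration formula in the Chern roots $x_i$ of ${\cal S}^\vee$ shows that its top Chern number is $D_s$.

A decomposition of $\phi$ gives the flat extension $\Phi=\sum u_i\otimes\hat v_i^2$. Here the $\hat v_i$ are the coordinates on $W=\C^k$, and $V^\vee$ is embedded by $(v_1,\dots,v_k)$. Since $\Phi$ has only one decomposition, distinct decompositions of $\phi$ give distinct points of $G(\phi)$. We claim that these points are isolated and reduced.

A tangent vector at such a point is represented by a linear map $w\mapsto\dot w$ from $W$ to $\Hom(U,Q)$ which is zero on $V^\vee$. It is defined modulo maps into $W$. The construction of Lemma~\ref{flat} turns it into a net $\dot\Phi$ with
\begin{equation}\label{dot}
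S_{\dot\Phi}(u\otimes w,u'\otimes w')=S_\phi(\dot w(u),w'(u'))+S_\phi(w(u),\dot w'(u')).
\end{equation}
This form vanishes on $K(\Phi)=\ker(U\otimes W\to Q)$. By the case $s=0$ of Prop.~\ref{tangent}(b),(c), it follows that
$$\dot\Phi=\sum(\dot u_i\otimes\hat v_i^2+2u_i\otimes\hat v_i\eta_i)\qquad\text{with }\dot u_i\in U,\ \eta_i\in W^\vee.$$
The restriction of $\dot\Phi$ to $V^\vee$ is zero. Since the tangent spaces to $X_n$ at the $k$ points are independent, each summand restricts to zero. So we may take $\dot u_i=0$ and $\eta_i|_{V^\vee}=0$. Then $\dot\Phi$ is induced by an endomorphism of $W$ which is zero on $V^\vee$. After subtracting it we have $\dot\Phi=0$, and (\ref{dot}) with $w'\in V^\vee$ gives $\dot w=0$. This proves the claim.

Isolated reduced zeros survive a perturbation of the section, and a general section has $D_s$ zeros. Hence $\nu(n)\le D_s$.

Now let $s\le4$, that is, $k\le15$. Fix $V^\vee\subset W=\C^k$. All flat extensions lie in $\sigma_k(X_k)$ by Thm.~\ref{fifteen}. The automorphisms of $W$ fixing $V^\vee$ pointwise form a group of dimension $ks$, which acts freely on them. Suppose that the general $\phi$ had a flat extension which is not a sum of $k$ points of $X_k$. Such extensions would fill a set of dimension at least
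$$k(n+2)+ks=k(k+2)=\dim\sigma_k(X_k),$$
which is absurd. So every point of $G(\phi)$ comes from a decomposition, and $\nu(n)=D_s$.

For the values, note that $s!\,D_s$ is the constant term of $\prod_{i<j}f(x_i/x_j)$, where $f(z)=\sum f_jz^j$ and $(f_0,f_{\pm1},\dots,f_{\pm4})=(10,4,-4,-4,-1)$. So $D_1=1$, $D_2=f_0/2=5$, and
$$D_3=\frac16\sum_jf_j^3=145,\qquad D_4=\frac1{24}\sum_{i,j,l}f_if_jf_lf_{i-j}f_{j-l}f_{l-i}=28601.$$
\end{proof}

The lower bound rests on the degree of a projection. Let $P_j$ be the space of binary forms of degree $j$, and identify $U$ with $P_2$. For a general configuration $\{u_i\otimes v_i^2\}$ of $k$ points, put
$$\Lambda_i=u_iP_1\subset P_3,\qquad\Lambda=\sum\Lambda_i\otimes v_i\subset P_3\otimes V.$$

\begin{lemma}\label{proj}
The sum $\Lambda$ is direct, and the projection of the Segre variety $\PP(P_3)\times\PP(V)$ from $\PP(\Lambda)$ to $\PP^{n+2}$ has degree
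$$t(n)=\frac{n(n^2-6n+11)}6.$$
\end{lemma}
\begin{proof}
Let $0\ne f\in P_3$, and suppose that $\sum\lambda_i\otimes v_i\in f\otimes V$ with $\lambda_i\in P_3$. We claim that all $\lambda_i$ lie in $\C f$ in each of the following cases:

(1) $\lambda_i\in\Lambda_i$ for all $i$;

(2) $f\in\Lambda_1$, and $\lambda_i\in\Lambda_i$ for all $i\ge2$.

Fix general $v_i$. The classes $\bar\lambda_i\in P_3/\C f$ form a vector-valued relation among them. The scalar relations form a space of dimension $s$, on which any $s$ coordinates are independent. So a nonzero relation $(\bar\lambda_i)$ has $j<s$ zero entries, and depends on $3(s-j)-1$ parameters up to scale.

If $\bar\lambda_i\ne0$ and $\lambda_i\in\Lambda_i$, then $u_i$ divides a member of the pencil $\langle f,\lambda_i\rangle$. This confines $[u_i]$ to a curve. In case (1), $[f]$ adds three parameters and there are $k-j$ conditions. In case (2) we also fix $u_1$; then $[f]$ adds one parameter and there are at least $k-1-j$ conditions. As $k=3s+3$, the conditions outnumber the parameters in both cases. This proves the claim for general $u_i$.

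The $u_i$ are pairwise coprime, so $\Lambda_i\cap\Lambda_j=0$ for $i\ne j$. Case (1), with $f$ outside all $\Lambda_i$, shows that the sum is direct. Its codimension is then $4n-2k=n+3$. Case (1) also shows that $\PP(\Lambda)$ meets the Segre variety only in the $k$ disjoint lines $\PP(\Lambda_i)\times[v_i]$. By case (2), for $f\in\Lambda_1$ the tangent space $f\otimes V+P_3\otimes v_1$ meets $\Lambda$ only in $\Lambda_1\otimes v_1$. The same holds for each line, so the base scheme is reduced.

Each line has normal bundle of degree $2$ in the Segre variety, which has dimension $n+2$. So it lowers the degree by $(n+2)-2=n$, see \cite[Prop.~4.4]{Fu}. The degree of the projection is $\binom{n+2}3-nk=t(n)$.
\end{proof}

\begin{thm}\label{growth}
For every odd $n\ge3$,
$$\nu(n+2)\ge\frac{n(n^2-6n+11)}6\,\nu(n).$$
\end{thm}
\begin{proof}
Take $V\oplus P_1$ as the space of dimension $n+2$, so that
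$$A_{n+2}=A_n\oplus(U\otimes P_1\otimes V)\oplus A_2.$$
Let $\theta\in A_2=P_2\otimes P_2$ be the $SL(2)$-invariant tensor. Each cubic $f=\ell_1\ell_2\ell_3$ with distinct roots gives one decomposition $\theta=\sum a_j\otimes\ell_j^2$. The $a_j$ are the basis dual to the $\ell_j^2$ under the invariant pairing, so $a_j$ is proportional to $f/\ell_j$. Since the $a_j$ are independent, $K(\theta)=0$.

Let $\phi\in\sigma_k(X_n)$ and $\psi\in U\otimes P_1\otimes V$ be general. Consider the system
\begin{equation}\label{system}
\begin{gathered}
\sum u_i\otimes v_i^2=\phi,\qquad\sum a_j\otimes\ell_j^2=\theta,\\
\sum u_i\otimes p_i\otimes v_i+\sum a_j\otimes\ell_j\otimes z_j=\psi,
\end{gathered}
\end{equation}
with $i\le k$, $j\le3$, and further unknowns $p_i\in P_1$, $z_j\in V$. We normalize the $v_i$ and the $\ell_j$ to lie on fixed general affine hyperplanes.

The three tensors $a_j\otimes\ell_j$ span the inverse image of $\C f$ under the multiplication $P_2\otimes P_1\to P_3$, because its kernel has dimension two. So the last equation amounts to $\bar\psi\in\Lambda+f\otimes V$, where $\bar\psi\in P_3\otimes V$ is the image of $\psi$. By Lemma~\ref{proj}, the system has $\nu(n)t(n)$ solutions, up to reordering the $i$ and the $j$. They are reduced by generic smoothness.

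Choose a linear projection $\pi\colon A_n\to T_\phi\Sigma_{n,3}$. We have $K(\phi\oplus\theta)=K(\phi)$. So, by (P2), the variety $\Sigma_{n+2,3}=\sigma_{k+3}(X_{n+2})$ is smooth at $\phi\oplus\theta$, and $(\pi,\mathrm{id},\mathrm{id})$ gives local coordinates on it. Now let all the unknowns vary, and form
$$\phi_\tau=\sum u_i\otimes(v_i+\tau p_i)^2+\sum a_j\otimes(\ell_j+\tau z_j)^2\in\sigma_{k+3}(X_{n+2}).$$
Take the local coordinates of $\phi_\tau$ and divide the middle one by $2\tau$. This gives a family of maps $E_\tau$ between spaces of the same dimension $(k+3)(n+4)$. The family extends to $\tau=0$, where it is given by the left hand sides of (\ref{system}), with $\pi$ applied to the first. So $E_0$ is a local isomorphism at each of our solutions.

Fix a small $\tau\ne0$. By the implicit function theorem, each value near $(\pi\phi,\psi,\theta)$ has a preimage under $E_\tau$ near each of these solutions. The corresponding nets $\phi_\tau$ are near $\phi\oplus\theta$ and have the same local coordinates, so they coincide.

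The resulting $\nu(n)t(n)$ decompositions are distinct. Indeed, the summands near $X_n$ are separated from those near $X_2$, and the summands determine the unknowns. As the value varies, the nets so obtained fill a Euclidean open subset of $\sigma_{k+3}(X_{n+2})$. This proves the bound.
\end{proof}

\begin{thm}\label{ident}
Let $n,k\ge1$. The general point of $\sigma_k(X_n)$ has a unique decomposition if and only if $k\le n$, or $2k\le3n-4$, or $(n,k)=(5,6)$. It has finitely many, but more than one, if and only if $n\ge7$ is odd and $2k=3n-3$.
\end{thm}
\begin{proof}
By Cor.~\ref{unique} we may assume $s\ge1$ and $c\le3$. If $c<0$, then $k(n+2)>\dim A_n$. If $0\le c\le2$, the general fiber of the sum map has dimension $s(3-c)>0$, by Prop.~\ref{tangent}(c) and (\ref{expected}). In both cases there are infinitely many decompositions. If $c=3$, Thms.~\ref{count} and \ref{growth} give $\nu(5)=1$ and $\nu(n)\ge5$ for $n\ge7$.
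\end{proof}

{\bf Remark} For $k=n+1$ and $n\ge5$ we get uniqueness. So the conclusion of \cite[Thm.~6.12]{O} holds without its proviso on weak defectivity.

\medskip
{\bf Question} What is $\nu(n)$ for $n\ge13$? Here $k\ge18$, so by Thm.~\ref{fifteen}(ii) our argument no longer excludes components of $G(\phi)$ which do not come from decompositions.

\end{document}
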